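\documentclass[nofootinbib,onecolumn,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{The three-dimensional general relativistic Poynting-Robertson effect:\\ global classification of the orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the fate of test particles subject to the three-dimensional (3D) Poynting-Robertson effect in the Kerr spacetime, with no expansion in spin, luminosity or velocity. For the radial radiation field we find an exact energy function that decreases along every nonstationary orbit. Consequently each orbit avoids the horizon and either escapes or converges to a stationary orbit. For nonzero spin, almost all captured orbits end on a single equatorial ring. A second monotonicity law, built from the Carter constant, extends the classification to rotating sources with an arbitrary latitudinal luminosity profile. These include the principal null congruence and spheres of radius $R_\star$ rotating rigidly with positive angular velocity $\Omega_\star\ge a/(R_\star^2+a^2)$. We also prove that two behaviors reported in the literature do not occur in these models: circular orbits suspended off the equatorial plane of a spinning object, and chaos in the equatorial plane. The stability exponents of the rings and the time scale of the latitudinal drift are given in closed form.
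\end{abstract}

\maketitle

\section{Introduction}

A particle that scatters the light of a star is pushed outward and is also braked. The braking, known as the Poynting-Robertson (PR) effect \cite{Poynting,Robertson}, makes dust spiral toward the Sun. Near a neutron star or a black hole there is a further possibility. Gravity and radiation pressure depend differently on the radius, so a particle can be held at a finite distance from the source \cite{AEL,Stahl}. Bini and collaborators formulated the problem in the equatorial plane of the Kerr metric, for photons without \cite{Bini09} and with \cite{Bini11} angular momentum.

The 3D theory is due to De Falco et al.\ \cite{I}, who took the photons to be radial in the frames of the zero angular momentum observers (ZAMOs). They identified a critical hypersurface of radial balance and integrated selected orbits. These either escaped or were captured, and the captured ones were reported to drift to the equator or to remain at fixed latitude, according to their angular momentum. Bakala et al.\ \cite{II} treated a rigidly rotating emitting sphere and described off-equatorial ``suspended'' circular orbits. Quadrupolar backgrounds were considered in \cite{III,IV}. Wielgus \cite{Wielgus}, working to first order in the spin with a source of finite angular size, found numerically that captured particles settle only on an equatorial ring.

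The closest analytical work is that of De Falco and Bakala \cite{Stable}, who proposed three Lyapunov functions for the critical hypersurface. They consider only orbits assumed to be captured, and they estimate the signs of the derivatives through expansions in the radius (see also \cite{Review}). A linear stability analysis is available for planar motion in the Schwarzschild metric \cite{Bini11}. De Falco and Borrelli \cite{Chaos,Chaos2} have argued, on the basis of a Melnikov integral, that equatorial motion can be chaotic. To our knowledge no theorem describes the fate of an arbitrary orbit.

Here we prove such theorems from two exact balance laws, Eqs.~(\ref{H1}) and (\ref{G}). Section \ref{sec:model} sets up the model and derives these laws. Section \ref{sec:crit} finds all stationary orbits (Result 1). Section \ref{sec:orbits} classifies the orbits for the radial field (Result 2), in the equatorial plane (Result 3) and for rotating sources (Result 4), and computes the drift rate. Section \ref{sec:end} contains the conclusions and the cases left open.

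\section{Scenario and spacetime geometry}
\label{sec:model}

We use geometrical units and Boyer-Lindquist coordinates in the Kerr spacetime of mass $M$ and spin $0\le a\le M$. Put $s=\sin\theta$, $c=\cos\theta$, $\Sigma=r^2+a^2c^2$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. A dot denotes the derivative with respect to proper time $\tau$. The four-velocity $U$ of the particle has covariant components $p_\mu=(-E,p_r,p_\theta,L)$, which satisfy \cite{Carter}
\begin{equation}\label{shell}
\Sigma\, g^{\mu\nu}p_\mu p_\nu=\Delta p_r^2+p_\theta^2-\frac{[(r^2+a^2)E-aL]^2}{\Delta}+\Big(aEs-\frac Ls\Big)^2=-\Sigma .
\end{equation}

\subsection{ZAMO frame}

Let $\mathcal R_0=(r^2+a^2)^2-a^2\Delta s^2=\Delta\Sigma+2Mr(r^2+a^2)$. The lapse and the angular velocity of the ZAMOs \cite{BPT} are
\begin{equation}\label{zamo}
N=\sqrt{\frac{\Delta\Sigma}{\mathcal R_0}}<1,\qquad
0\le\omega=\frac{2Mar}{\mathcal R_0}\le\Omega_H\equiv\frac{a}{r_+^2+a^2}.
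\end{equation}
Both upper bounds follow from the second form of $\mathcal R_0$. If $\gamma$ is the Lorentz factor of the particle relative to the ZAMOs, then
\begin{equation}\label{gamma}
E=\gamma N+\omega L,\qquad \dot t=\gamma/N .
\end{equation}

\subsection{Radiation field}

As in \cite{I,II}, the radiation has $T^{\mu\nu}=\Phi^2k^\mu k^\nu$ with $k$ null and $k^\theta=0$. Let $\tilde\sigma$ be the cross section per unit mass. We take
\begin{equation}\label{field}
k_\mu dx^\mu=-dt+\frac{\sqrt{\mathcal R}}{\Delta}\,dr+b\,d\varphi,\qquad
f\equiv\tilde\sigma\Phi^2=\frac{A}{\sqrt{\mathcal R}},
\end{equation}
\begin{equation}
b=Bs^2,\qquad \mathcal R=(r^2+a^2-ab)^2-\Delta(a-B)^2s^2 .
\end{equation}
Here $A>0$ and $B$ are smooth functions of $\cos\theta$, and $A/M$ is the luminosity in the direction $\theta$ in Eddington units. Since $\Sigma fk^r=A$, we have $\nabla_\mu(fk^\mu)=0$.

The \emph{radial field} of \cite{I} has $B=0$ and constant $A$, and it fills the region $r>r_+$. Any other field is considered outside an emitting surface $r=R_\star>r_+$. We require that its photons reach infinity, i.e., that $\mathcal R>0$ for $r\ge R_\star$.

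We speak of a \emph{rotating source} if
\begin{equation}\label{rot}
|B|\ge a\quad\text{and}\quad B\neq0\qquad\text{at every latitude.}
\end{equation}
The sphere of \cite{II}, with angular velocity $\Omega_\star$, has $b=-(g_{t\varphi}+g_{\varphi\varphi}\Omega_\star)/(g_{tt}+g_{t\varphi}\Omega_\star)$ evaluated at $R_\star$. Equivalently,
\begin{equation}
B-a=\frac{(R_\star^2+a^2)\Omega_\star-a}{-(g_{tt}+g_{t\varphi}\Omega_\star)|_{R_\star}} .
\end{equation}
The denominator is positive for photons of positive energy. Thus (\ref{rot}) holds whenever $\Omega_\star>0$ and $\Omega_\star\ge a/(R_\star^2+a^2)$. For a rigidly rotating star with moment of inertia $I=aM/\Omega_\star$, this is the mild requirement $I\le M(R_\star^2+a^2)$.

The fields (\ref{field}) are usually described as geodesic, but Eq.~(\ref{shell}) gives
\begin{equation}\label{geo}
k^\mu\nabla_\mu k_\nu\,dx^\nu=\tfrac12(\partial_\theta g^{\mu\nu})k_\mu k_\nu\,d\theta=(a^2-B^2)\frac{sc}{\Sigma}\,d\theta .
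\end{equation}
Away from the equator and the axis, therefore, $T^{\mu\nu}$ is conserved only for $B=\pm a$, and the other fields must be regarded as prescribed. Our proofs do not use the geodesic property. For $a>0$ both conserved fields satisfy (\ref{rot}), and $B=a$ is the outgoing principal null congruence.

\subsection{Radiation test particle interaction}

Let $w=-k\cdot U>0$. The Thomson force of \cite{AEL,Bini09,I} gives $\nabla_UU=fw(k-wU)$, that is,\footnote{All our statements concern this covariant equation. The ZAMO-frame system derived from it in \cite{I} equates $\Gamma^{\hat r}{}_{\hat\theta\hat\theta}$ with $\Gamma^{\hat r}{}_{\hat\varphi\hat\varphi}$, which holds identically only for $a=0$, and its angular variables are singular at zero speed.}
\begin{equation}\label{eom}
\dot x^\mu=g^{\mu\nu}p_\nu,\qquad
\dot p_\mu=-\tfrac12(\partial_\mu g^{\alpha\beta})p_\alpha p_\beta+fw(k_\mu-wp_\mu).
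\end{equation}
With the help of (\ref{shell}), three of the components read
\begin{equation}\label{EL}
\dot E=fw(1-wE),\qquad \dot L=fw(b-wL),
\end{equation}
\begin{equation}\label{pth}
\dot p_\theta=\frac{sc}{\Sigma}\Big[a^2(1-E^2)+\frac{L^2}{s^4}\Big]-fw^2p_\theta .
\end{equation}
In terms of the increasing factor $\mu=\exp\int_0^\tau fw^2d\tau$, Eqs.~(\ref{EL}) become
\begin{equation}\label{mu}
\frac{d(\mu E)}{d\tau}=\mu fw,\qquad \frac{d(\mu L)}{d\tau}=\mu fw\,b .
\end{equation}

\subsubsection{Energy balance}

The key observation is that $fk_r=A/\Delta$. This suggests the radiation potential
\begin{equation}
W(r)=\int_r^\infty\frac{dr}{\Delta}=\frac{1}{r_+-r_-}\ln\frac{r-r_-}{r-r_+},
\end{equation}
with $W=1/(r-M)$ for $a=M$. It diverges at the horizon. Write $w=X-k_r\dot r$, where $X=\dot t-b\dot\varphi$. Then $A\dot W=-f(X-w)$, and (\ref{EL}) yields
\begin{equation}\label{H1}
\dot E+A\dot W=-f\,(Ew^2-2w+X).
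\end{equation}
The normalization of $U$ is $E\dot t-L\dot\varphi=1+(\Delta p_r^2+p_\theta^2)/\Sigma$. Hence, for $E\ne0$,
\begin{equation}\label{H2}
\dot E+A\dot W=-\frac fE\Big[(1-wE)^2+\frac{\Delta p_r^2+p_\theta^2}{\Sigma}+(L-bE)\dot\varphi\Big].
\end{equation}

\subsubsection{Latitudinal balance}

The Carter constant, in the form $C=p_\theta^2+L^2/s^2+a^2(1-E^2)c^2$, is conserved by the gravitational terms of (\ref{eom}). The radiative terms of (\ref{EL}) and (\ref{pth}) give
\begin{equation}\label{C}
\dot C=-2fw^2C+2fw\,[BL+a^2c^2(w-E)].
\end{equation}
For a constant $y\in(0,1)$ we define $Y_y=L-ayE$ and
\begin{equation}\label{Gdef}
G_y=C-\frac{L^2}{y}-a^2(1-E^2)(1-y)=p_\theta^2-(s^2-y)\Big[a^2(1-E^2)+\frac{L^2}{ys^2}\Big].
\end{equation}
Thus $G_y$ is the latitudinal potential of the osculating geodesic, evaluated on the cone $\sin^2\theta=y$. Equations (\ref{EL}) and (\ref{C}) give $\dot G_y=-2fw^2G_y-2fw(s^2-y)[a^2(w-E)+BL/y]$. Together with (\ref{mu}), this can be written as
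\begin{align}
\frac{d(\mu Y_y)}{d\tau}&=\mu fw\,(Bs^2-ay),\label{Y}\\
\frac{d(\mu^2G_y)}{d\tau}&=-2\mu^2fw\,(s^2-y)\Big[a^2w+\frac{(B-a)L+aY_y}{y}\Big].\label{G}
\end{align}

\section{Critical hypersurface}
\label{sec:crit}

We call an orbit \emph{stationary} if $r$, $\theta$, $E$ and $L$ are constant. Define
\begin{equation}
N_b=\sqrt{\Delta\Sigma/\mathcal R},\qquad V=N_b+AW .
\end{equation}
The covector $(-1,0,0,b)$ is timelike and future directed, with squared norm $-1/N_b^2$.

\medskip\noindent\textbf{Result 1.} \emph{For every field (\ref{field}), the stationary orbits have $E=N_b$ and $L=bE$, and they lie on the critical hypersurface}
\begin{equation}\label{crit}
\partial_rV=0,\qquad\text{i.e.,}\qquad \Delta\,\partial_rN_b=A .
\end{equation}
\emph{Every equatorial ring and every pole of this hypersurface carries a stationary orbit. No orbit has constant $r$ and $\theta$ away from the equator and the axis, unless $a=0$ and $b=0$ at that latitude.}
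\medskip

Indeed, on a stationary orbit (\ref{EL}) gives $wE=1$ and $L=bE$, and the normalization gives $E=N_b$. Conversely, the state $p_\mu=N_b(-1,0,0,b)$ has $w=1/N_b$, so $\dot E=\dot L=0$. In this state
\begin{equation}\label{pr}
\dot p_r=-\frac{\partial_rN_b}{N_b}+\frac{A}{\Delta N_b}=-\frac{\partial_rV}{N_b}.
\end{equation}

It remains to impose (\ref{pth}), which holds on the equator and, by symmetry, on the axis. Let $U=\dot t\,\chi$ with $\chi=\partial_t+\Omega\partial_\varphi$. The gravitational term of (\ref{pth}) is then $\frac12\dot t^2\partial_\theta(\chi\cdot\chi)$ at fixed $\Omega$, where
\[
\chi\cdot\chi=-1+(r^2+a^2)s^2\Omega^2+\frac{2Mr}{\Sigma}(1-a\Omega s^2)^2 .
\]
Differentiating and completing the square, we obtain
\begin{equation}\label{pos}
a^2(1-E^2)+\frac{L^2}{s^4}=\Sigma\,\dot t^2\Big\{\Delta\Omega^2+\frac{2Mr}{\Sigma^2}\big[(r^2+a^2)\Omega-a\big]^2\Big\}.
\end{equation}
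This is positive unless $a=\Omega=0$. In that case $L\equiv0$, and (\ref{EL}) forces $b=0$. Result 1 follows.

The positivity of (\ref{pos}) reflects the known absence of off-equatorial circular geodesics \cite{deFelice}. Radiation with $k_\theta=0$ cannot supply the missing latitudinal force. This excludes the fixed-latitude orbits of class (I) in \cite{I}, where the latitudinal balance is lost on multiplying the equation for the polar velocity angle $\psi$ by the squared speed. It also excludes the suspended orbits of \cite{II,Stable}. These are obtained by solving $\dot\psi=0$ for $\psi$, whereas constant latitude also requires $\cos\psi=0$.

For the radial field, Appendix \ref{app} shows that $\Delta\partial_rN$ increases from $0$ to $M$, with positive derivative, both on the equator and on the axis. For $A<M$ and $a>0$ the stationary orbits are therefore exactly one ring and two poles. For $A<M$ and $a=0$ they fill the sphere $r=2M/(1-A^2/M^2)$ of \cite{AEL,Bini09}. For $A\ge M$ there are none.

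\section{Test particle orbits}
\label{sec:orbits}

An orbit \emph{escapes} if $r\to\infty$. It is \emph{captured} if $(r,\theta,p_r,p_\theta,L)$ tends to the values of a stationary orbit. The limit set $\Lambda$ of an orbit is the set of its late-time accumulation points in phase space. We use the standard facts that $\Lambda$ is closed and invariant and that, when nonempty and compact, it is connected and attracts the orbit.

\subsection{Radial radiation field}

Let $L_-=\max(-L,0)$ and
\begin{equation}\label{H}
H=E+\Omega_HL_-+AW .
\end{equation}

\noindent\textbf{Result 2.} \emph{Consider the radial field, with any $0\le a\le M$ and $A>0$.}
\begin{itemize}
\item[(I)] \emph{Every orbit exists for all $\tau\ge0$ and stays at $r\ge r_{\min}>r_+$, where $AW(r_{\min})=H(0)$. It either escapes or is captured.}
\item[(II)] \emph{If $A\ge M$, every orbit escapes. If $A<M$, an orbit is captured if and only if $H<1$ at some instant.}
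\item[(III)] \emph{If $a>0$, captured orbits converge to the equatorial ring, except for a set of initial data of measure zero that converge to a pole. If $a=0$, each captured orbit converges to a point of the critical sphere.}
\end{itemize}

Here $\dot L=-fw^2L$, so $L$ keeps its sign and $H$ is differentiable along each orbit. Put $D=Nw$. Inserting $X=\gamma/N$ and (\ref{gamma}) into (\ref{H1}), we find
\begin{equation}\label{Hdot}
\boxed{\ \dot H=-\frac fN\big[(D-1)^2+(\gamma-1)(1+D^2)\big]-fw^2(\omega L+\Omega_HL_-)\ }
\end{equation}
By (\ref{zamo}), $\omega L+\Omega_HL_-\ge0$. Hence $\dot H\le0$, with equality only if $\gamma=1$. For $a=0$, large $r$ and small speed $\nu$, Eq.~(\ref{Hdot}) reduces to the classical law $d[\nu^2/2+(A-M)/r]/dt=-A(\nu^2+\dot r^2)/r^2$.

From (\ref{gamma}) we have
\begin{equation}\label{low}
\gamma N+AW\le H\le H(0).
\end{equation}
This gives $r\ge r_{\min}$. Then $N$ is bounded away from zero and $\gamma$ is bounded, so the orbit exists forever.

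If the orbit does not escape, $\Lambda$ is nonempty and $H$ is constant on it. As in LaSalle's invariance principle \cite{LaSalle}, (\ref{Hdot}) forces $\gamma\equiv1$ along every orbit in $\Lambda$, so these orbits are stationary. By Sec.~\ref{sec:crit} this is impossible for $A\ge M$. For $A<M$ it makes $\Lambda$ compact, hence connected and attracting. If $a>0$, then $\Lambda$ lies on the ring or at one pole. If $a=0$, Eq.~(\ref{C}) shows that $C$ decays exponentially, so the angular speed $\sqrt C/r^2$ is integrable and the position converges.

Since $N+AW\to1$ at infinity, (\ref{low}) prevents escape once $H<1$. Conversely, on a captured orbit $H$ tends to the value of $V$ on the limiting orbit. This value is less than $1$, because $V$ increases to $1$ beyond the critical radius. The statement on measure zero is proved in Sec.~\ref{sec:lin}.

\subsection{Bounds and behavior at infinity}
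\label{sec:comp}

We now take any field (\ref{field}) and an orbit that never reaches $r=R_\star$. The function $H$ need not be monotone, so we first confine the orbit to a compact phase space.

The reverse Cauchy-Schwarz inequality gives $X\ge1/N_b$. With $\epsilon=M/A(\theta)$ and $E>0$, the calculation leading to (\ref{H1}) yields
\begin{equation}
\frac{d}{d\tau}(E+MW)=f\big[(1+\epsilon)w-Ew^2-\epsilon X\big]\le f\Big[\frac{(1+\epsilon)^2}{4E}-\frac{\epsilon}{N_b}\Big].
\end{equation}
The functions $W$, $N_b$, $\epsilon$ and $1/\epsilon$ are bounded on $r\ge R_\star$. The right side is thus negative once $E$ exceeds a fixed constant, so $E$ is bounded above. By (\ref{mu}), $\mu E$ and $\mu(E\max|b|\pm L)$ are nondecreasing. Hence $E$ is bounded below and $L$ is bounded.

It follows from (\ref{gamma}) that $\gamma$ and $p_r$ are bounded, and the orbit exists forever. The photon energy $(1-\omega b)/N$ in the ZAMO frame lies between two positive constants, and the Doppler factor lies between $1/(2\gamma)$ and $2\gamma$. So $w$ and $1/w$ are bounded. Finally, (\ref{C}) has the form $\dot C=-2fw^2(C-\text{bounded})$, which bounds $C$ and hence $p_\theta^2+L^2/s^2$.

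Next we attach a boundary at infinity, as is done in celestial mechanics \cite{McGehee}. Let $x=1/r$, and let a prime denote the derivative with respect to Mino time $\lambda$, defined by $d\tau=\Sigma\,d\lambda$ \cite{Mino}. Then
\begin{equation}\label{mino}
x'=-(1-2Mx+a^2x^2)p_r,\qquad\theta'=p_\theta,\qquad\varphi'=\frac{L}{s^2}+\frac{a(2MrE-aL)}{\Delta}.
\end{equation}
The functions $g^{\mu\nu}$, $k_\mu$, $\Sigma f$, $N_b$ and $W$ are analytic in $x$ at $x=0$, and $\Sigma\partial_r=-(1+a^2c^2x^2)\partial_x$. Thus (\ref{eom}) defines a smooth flow in the variables $(x,p_r)$ and $(\theta,\varphi,p_\theta,L)\in T^*S^2$, including the axis and $x=0$. At $x=0$ we have $\Sigma f=A$, $E=(1+p_r^2)^{1/2}$ and $w=E-p_r>0$. All the balance laws, multiplied by $\Sigma$, hold there by continuity.

If the total Mino time of the orbit is finite, then $x$ has a limit. The limit is zero because $\tau\to\infty$, so the orbit escapes. \emph{In the next two subsections we may therefore assume that $\lambda\to\infty$.} The limit set $\Lambda$ in the extended phase space is then nonempty, compact and connected. The rate $\kappa=\Sigma fw^2$ has a positive lower bound, so $\mu\to\infty$. Since $E'=\kappa(1/w-E)$, we have $E>0$ on $\Lambda$.

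\subsection{Equatorial orbits and absence of chaos}

\noindent\textbf{Result 3.} \emph{For every field (\ref{field}), an orbit that avoids the emitting surface and has $\theta\to\theta_0\in\{0,\pi/2,\pi\}$ either escapes or is captured. In particular, for all $a$, $b$ and $A$, every equatorial orbit reaches the emitting surface, escapes, or converges to a circular orbit.}
\medskip

Let $b_0$ and $A_0$ be the values at $\theta_0$. From (\ref{EL}),
\begin{equation}\label{delta}
(L-b_0E)'=-\kappa\,\big[(L-b_0E)-(b-b_0)/w\big],
\end{equation}
so $L-b_0E\to0$. On $\Lambda$ we thus have $\theta=\theta_0$, $L=b_0E$ and, by invariance, $p_\theta=0$. Equation (\ref{H2}) shows that $H_0=E+A_0W$ is nonincreasing along the orbits in $\Lambda$. If $H_0$ is constant on an arc of such an orbit, then $p_r=0$ on the arc. Equation (\ref{pr}) then gives $\partial_xV=0$, and $H_0$ equals a critical value of $V(x,\theta_0)$.

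There are finitely many critical points. Indeed, $V(x,\theta_0)$ is analytic on $[0,1/R_\star]$, and it is not constant, because the coefficients of $x$ and $x^2$ in
\begin{equation}
V=1+(A_0-M)x+\big[A_0M+\tfrac12(b_0^2-M^2)\big]x^2+O(x^3)
\end{equation}
cannot both vanish.

We now show that $H_0$ converges along the original orbit, by a standard chain recurrence argument (cf.\ \cite{Benaim}). Suppose it does not, and choose a noncritical value $v$ with $\liminf H_0<v<\limsup H_0$.

There must be times $\lambda_n\to\infty$ with $H_0(\lambda_n)\le v\le H_0(\lambda_n+1)$. Otherwise $H_0(\bar\lambda+n)\le v$ for some $\bar\lambda$ and all integers $n\ge0$. Every point of $\Lambda$ is reached in time at most $1$ from an accumulation point of the states at the times $\bar\lambda+n$. We would then have $H_0\le v$ on $\Lambda$, contrary to the choice of $v$.

An accumulation point of the states at the times $\lambda_n$ starts an arc in $\Lambda$ on which $H_0$ begins at most at $v$ and ends at least at $v$. By monotonicity $H_0\equiv v$ on this arc, so $v$ is critical, a contradiction.

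Hence $H_0$ is constant on $\Lambda$, and $p_r=\partial_xV=0$ there. By connectedness $x$ takes a single value on $\Lambda$. The orbit escapes if this value is zero and is captured otherwise. This proves Result 3. For equatorial orbits the proof uses $\mathcal R>0$ only on the equator.

Modulo rotations about the axis, the equatorial system therefore has no recurrent orbit other than its fixed points. It has no limit cycle, horseshoe or strange attractor. This contradicts the chaos inferred in \cite{Chaos} for $b=3M$, although it leaves room for long sensitive transients. We note that the Melnikov integrand of \cite{Chaos} contracts the four-velocity with the force. This contraction vanishes identically when both factors are taken at the same event.

\subsection{Rotating sources}

\noindent\textbf{Result 4.} \emph{Let the field satisfy (\ref{rot}), with any $0\le a\le M$ and any luminosity profile $A(\theta)>0$. Then every orbit reaches the emitting surface, escapes, or is captured. Captured orbits converge to one of finitely many equatorial rings, except for a set of initial data of measure zero that converge to a point of the axis. An orbit with $BL>0$ at some instant is never exceptional.}
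\medskip

By Result 3 it suffices to show that $s^2$ tends to $0$ or $1$. We use only the positivity of $f$ and $w$ and Eqs.~(\ref{EL}), (\ref{pth}) and (\ref{C}), whose form is unchanged under $(B,L)\to(-B,-L)$. We may thus take $B\ge a$ and $B>0$.

Suppose first that $L\le0$ at all times. Since $\mu L$ is nondecreasing, $|L|\le|L(0)|/\mu\to0$. So $L\equiv0$ on $\Lambda$, and (\ref{EL}) gives $Bs^2=0$ there. Hence $s^2\to0$.

Suppose now that $L>0$ at some instant. Consider the open sets
\begin{equation}
\mathcal U_y=\{\,s^2>y,\ \ L>0,\ \ Y_y>0,\ \ G_y<0\,\},\qquad 0<y<1 .
\end{equation}
At that instant the state lies in $\mathcal U_y$ for all small $y$, because $G_y\to-\infty$ as $y\to0$.

An orbit cannot leave $\mathcal U_y$. As long as $s^2\ge y$, Eqs.~(\ref{mu}) and (\ref{Y}) keep $L$ and $Y_y$ positive, and (\ref{G}) then keeps $G_y$ negative. But at a first instant with $s^2=y$, Eq.~(\ref{Gdef}) would give $G_y=p_\theta^2\ge0$.

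Let $y_*$ be the supremum of the $y$ for which the orbit enters $\mathcal U_y$, and assume $y_*<1$. By continuity,
\begin{equation}\label{closed}
s^2\ge y_*,\qquad L\ge0,\qquad Y_{y_*}\ge0,\qquad G_{y_*}\le0\qquad\text{on }\Lambda .
\end{equation}
Take a complete orbit in $\Lambda$. Along it $\mu L$ is nonnegative and strictly increasing, so $L>0$. It cannot have $s^2\equiv y_*$, since (\ref{pth}) would then require
\[
a^2+\frac{(L-ay_*E)(L+ay_*E)}{y_*^2}=0 .
\]
The left side is at least $a^2$, and it equals $L^2/y_*^2>0$ if $a=0$.

So $s^2>y_*$ on some open time interval. The bracket in (\ref{G}) is positive, through $a^2w$ if $a>0$ and through $BL$ if $a=0$. On this interval, therefore, $\mu Y_{y_*}$ strictly increases and $\mu^2G_{y_*}$ strictly decreases. In view of (\ref{closed}), the corresponding points of $\Lambda$ lie in $\mathcal U_{y_*}$.

Any such point also lies in $\mathcal U_y$ for some $y>y_*$. Since this set is open and meets $\Lambda$, the original orbit enters it. This contradicts the definition of $y_*$. Hence $y_*=1$ and $s^2\to1$. Only the statement on measure zero remains, and we prove it next.

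\subsection{Orbits close to the critical hypersurface}
\label{sec:lin}

\subsubsection{Poles}

At a polar equilibrium $E=1/w=N<1$. Put $\zeta=\theta e^{i\varphi}$ near the north pole, in a frame rotating so as to remove the last term of (\ref{mino}). The south pole is treated in the same way. Linearizing (\ref{EL}) and (\ref{pth}) gives the closed equation
\begin{equation}
\zeta''+\kappa\zeta'=\big[a^2(1-E^2)+i\kappa EB\big]\zeta .
\end{equation}
One exponent is $-\kappa/2+\sqrt z$, with $z=\kappa^2/4+a^2(1-E^2)+i\kappa EB$. We have $\mathrm{Re}\sqrt z\ge\sqrt{\mathrm{Re}\,z}$, strictly so if $\mathrm{Im}\,z\ne0$. The exponent thus has positive real part unless $a=B=0$. The rotation of the frame does not affect real parts.

By the center-stable manifold theorem \cite{Shub}, the orbits that remain near such an equilibrium lie on a $C^1$ submanifold of positive codimension. The orbits converging to it lie in countably many preimages of this submanifold under the flow, so they form a set of measure zero. There are finitely many polar equilibria, and the proofs of Results 2 and 4 are complete.

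\subsubsection{Equatorial rings and latitudinal drift}

Near a ring of radius $r_c$, for any field (\ref{field}), put $\xi=\theta-\pi/2$, $\delta=L-b_0E$ and $\eta=r-r_c$. The linearized system is block triangular in this order. Equation (\ref{pth}) gives
\begin{equation}\label{xi}
\ddot\xi+\Gamma\dot\xi+\varpi^2\xi=0,\qquad
\Gamma=\frac{f}{E^2}=\frac{A}{Er_c\sqrt\Delta},\qquad
\varpi^2=\frac{a^2(1-E^2)+L^2}{r_c^4},
\end{equation}
with all coefficients evaluated on the ring. By (\ref{pos}), $\varpi^2>0$ unless $a=b_0=0$. By (\ref{delta}), the exponent of $\delta$ is $-\Gamma$.

On the invariant set $\xi=\dot\xi=\delta=0$, let $u=r\dot r/\sqrt\Delta$. Then $E=N_b\sqrt{1+u^2}$ and $w=(\sqrt{1+u^2}-u)/N_b$. To second order, (\ref{H2}) reads $d(Eu^2/2+V)/d\tau=-2fu^2/E$, so
\begin{equation}\label{eta}
\ddot\eta+2\Gamma\dot\eta+\frac{\Delta\,\partial_r^2V}{r_c^2E}\,\eta=0 .
\end{equation}
For $(a,b_0)\neq(0,0)$, a ring is therefore exponentially stable in 3D if $\partial_r^2V>0$, and it is unstable if $\partial_r^2V<0$. By Appendix \ref{app}, the ring of the radial field is stable for all $0<a\le M$ and $0<A<M$.

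For the radial field at fixed $A$ and small spin, the slow exponent of (\ref{xi}) is $-\varpi^2/\Gamma$ to leading order. Using $E=N\simeq A/M$ and $dt=d\tau/N$, we find that the latitude decays with the e-folding time
\begin{equation}
t_{\rm drift}=\frac{M^2r_c^3}{2a^2A^2}\big[1+O(a^2/M^2)\big].
\end{equation}
For the values $a=0.05M$ and $A=0.8M$ used in \cite{I}, this is about $5.4\times10^4M$. The drift needs no residual angular momentum, since $\varpi^2>0$ at $L=0$.

At high spin the approach to the equator can be oscillatory. For $a=M$ and $A=17M/(24\sqrt6)$ the ring has $r_c=2M$ and $E^2=1/6$. Then $M^2\Gamma^2=289/2304$ is smaller than $4M^2\varpi^2=5/24$, and (\ref{xi}) is underdamped.

\section{Conclusions}
\label{sec:end}

The alternative between escape and capture, observed in \cite{I} on selected trajectories, holds for every orbit of the radial field, at every luminosity and for every spin up to the extremal one. It follows from the exact Lyapunov function (\ref{H}), which also gives a capture criterion and a lower bound on the radius. For rotating sources the same alternative holds for all orbits that avoid the emitting surface, whatever the latitudinal luminosity profile. In both settings, rotation brings almost every captured particle to an equatorial ring. Suspended orbits around a spinning object and equatorial chaos are excluded for all the fields (\ref{field}).

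The 3D classification does not cover fields other than the radial one that violate (\ref{rot}), such as those with $0<|B|<a$, or with $B=0$ and nonuniform $A$. Results 1 and 3 and the exponents of Sec.~\ref{sec:lin} still apply to them. Fields with $k^\theta\neq0$, sources of finite angular size and non-Kerr backgrounds also remain open.

\appendix
\section{Critical radii of the radial field}
\label{app}

Set $M=1$, so that $a\le1\le r_+<r$. Write $F=\Delta\,\partial_rN=Nh$. Then
\begin{equation}\label{lnF}
\partial_r\ln F=\frac h\Delta+\frac{\partial_rh}{h}.
\end{equation}
On the axis $h=(r^2-a^2)/(r^2+a^2)$ is positive and nondecreasing, so $\partial_rF>0$.

On the equator, in agreement with Eq.~(3.31) of \cite{Bini09},
\begin{equation}
h=\frac{(r^2+a^2)^2-4a^2r}{Q}=1+\frac{a^2P}{Q},\qquad P=r^2-6r+a^2,\quad Q=r^4+a^2r^2+2a^2r .
\end{equation}
It is positive because $r^2+a^2>2r$. Moreover,
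\begin{equation}
Q\,\partial_rP-P\,\partial_rQ=2r^3(9r-r^2-2a^2)+2a^2(4r^2-a^2r-a^2),
\end{equation}
which is positive for $1\le r\le6$. In this range $\partial_rh\ge0$, and hence $\partial_rF>0$.

For $r\ge6$ we have $0\le P\le r^2$, $\partial_rP>0$, $Q\ge r^4$ and $\partial_rQ\le4Q/r$. Thus $h\ge1$ and $\partial_rh\ge-4/r^3$. Since $\Delta<r^2$, Eq.~(\ref{lnF}) gives $\partial_r\ln F\ge r^{-2}-4r^{-3}>0$.

On both the axis and the equator, $F\to0$ at the horizon and $F\to1$ at infinity. The equation $F=A$ therefore has exactly one root if $0<A<1$ and none if $A\ge1$. At the root, $\partial_r^2V=\partial_rF/\Delta>0$.

\end{document}
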